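\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[bookmarksnumbered=true]{hyperref}
\usepackage{a4}
\newcommand{\starco}{\stackrel{\star}{,}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\title{\bf Gauge independence of the Slavnov trick\\ beyond the free propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{titlepage}
\maketitle
\begin{abstract}
The non-commutative U(1) gauge model with the Slavnov term is studied in an arbitrary linear gauge. For a deformation matrix of rank two we construct a gauge invariant field which obeys Slavnov's transversality condition at every loop order. Its one-loop polarization is computed completely, and any number of insertions of it is shown to be infrared integrable. For rank four such insertions produce poles of arbitrarily high order. For rank two we also find a gauge independent, non-local ultraviolet pole on the mass shell, so that the model cannot be renormalized by local counterterms.
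\end{abstract}
\thispagestyle{empty}
\end{titlepage}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this paper we determine when the Slavnov term makes one-loop insertions in non-commutative U(1) gauge theory infrared (IR) integrable, and we show that the mechanism does not depend on the gauge. We work on Euclidean $\mathbb R^4$ with the Moyal product~\cite{Filk}
\begin{align}
(f\star h)(x)=e^{\frac i2\theta_{\mu\nu}\partial^x_\mu\partial^y_\nu}f(x)h(y)\Big|_{y=x},\qquad [x_\mu\starco x_\nu]=i\theta_{\mu\nu},
\end{align}
and write $\tilde k_\mu=\theta_{\mu\nu}k_\nu$. In a non-planar graph the phases of this product cut off the loop momentum near $1/|\tilde k|$. An ultraviolet (UV) divergence then returns as a singularity at small external momentum~\cite{Minwalla}. For the photon the leading singularity is
\begin{align}\label{pole}
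\Pi^{\rm np}_{\mu\nu}(k)\propto g^2\frac{\tilde k_\mu\tilde k_\nu}{(\tilde k^2)^2}.
\end{align}
It is gauge independent~\cite{Hayakawa,Ruiz}, and repeated insertions of it are not integrable.

Slavnov~\cite{Slavnov} proposed to impose $\theta_{\mu\nu}F_{\mu\nu}=0$ with a multiplier field $\lambda$. Attems, Blaschke, Hohenegger, Schweda and Stricker~\cite{Attems} showed that the free photon propagator then satisfies
\begin{align}\label{transverse}
\tilde k_\mu\Delta_{\mu\nu}(k)=0
\end{align}
in both covariant and axial gauges. Since such a propagator annihilates (\ref{pole}), they concluded that non-integrable singularities are absent in either gauge.

Blaschke, Hohenegger and Schweda~\cite{BHS} computed the leading part of the polarization in an interpolating gauge, and observed that graphs with $\lambda$ lines escape this argument. The strongest results known to us concern space-like $\theta$ and an axial gauge whose direction lies in the non-commutative plane. There $\lambda$ drops out of all loops~\cite{axSlavnov}, as a consequence of a vector supersymmetry of that particular gauge~\cite{BGPS}. A variant with stronger constraints is treated in~\cite{BH}. The absence of IR poles in these works rests on the argument of~\cite{Slavnov} for the tensor structure of the leading term, which assumes ordinary UV renormalization. That assumption was left open in~\cite{Slavnov,BH}.

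Our aim is to treat general gauges, all internal lines and the complete one-loop self-energy $\Pi$. A line with $n$ insertions is, up to a sign,
\begin{align}
\Delta^{(n)}=\Delta\,(\Pi\Delta)^n .
\end{align}
Each of the two vertices at its ends vanishes linearly with $\tilde k$. The trick therefore works if $\tilde k^2\Delta^{(n)}$ is locally integrable for every $n$. The outcome depends on the Pfaffian $\Pf\theta=\theta_{12}\theta_{34}-\theta_{13}\theta_{24}+\theta_{14}\theta_{23}$, which vanishes in the space-like case.
\begin{enumerate}
\item[(A)] For $\Pf\theta=0$ there is a gauge invariant field $\cA_\mu$ whose Green functions, in every linear gauge and at every loop order, are transverse to $\tilde k$ in each leg. They are those of a reduced action without $\lambda$ and without ghosts (Sect.~\ref{sec:all}).
\item[(B)] For this field $\tilde k^2\Delta^{(n)}=O(\ln^{2n}\tilde k^2)$ for every $n$. At generic commutative momenta the higher one-loop vertex functions also have at most squared logarithms (Sects.~\ref{sec:loop} and~\ref{sec:IR}).
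\item[(C)] For $\Pf\theta=0$ the one-loop correction to the mass shell has a gauge independent UV pole with a non-local residue (Sect.~\ref{sec:UV}).
\item[(D)] For $\Pf\theta\ne0$ the relation (\ref{transverse}) fails at one loop, and $\tilde k^2\Delta^{(3)}$ is not integrable in any covariant or interpolating gauge (Sect.~\ref{sec:four}).
\end{enumerate}
Thus (A) and (B) extend the gauge independence found in~\cite{Attems} to the interacting theory, and (D) shows that their hypothesis is necessary. Statement (C) settles the question of ordinary renormalizability in the negative.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Slavnov model at the classical level}\label{sec:class}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The gauge fixed Euclidean action is
\begin{align}\label{action}
S=\int d^4x\Big[\tfrac14F_{\mu\nu}\star F_{\mu\nu}+\tfrac i2\lambda\star\theta_{\mu\nu}F_{\mu\nu}+\tfrac\alpha2B^2+iB\,N_\mu A_\mu-\bar c\,N_\mu D_\mu c\Big],
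\end{align}
with
\begin{align}
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-ig[A_\mu\starco A_\nu],\qquad D_\mu=\partial_\mu-ig[A_\mu\starco\,\cdot\,].
\end{align}
Here $N_\mu$ is any real operator with constant coefficients whose symbol satisfies $N\cdot k\neq0$ for almost all $k$. The gauges of~\cite{Attems} are $N_\mu=\partial_\mu$, and $N_\mu=n_\mu$ with $\alpha=0$.

Let $P_{\mu\nu}=\delta_{\mu\nu}-k_\mu k_\nu/k^2-\tilde k_\mu\tilde k_\nu/\tilde k^2$. In the free theory the part of $A_\mu$ orthogonal to $k$ has covariance $P/k^2$, and $N\cdot A$ is an independent variable of variance $\alpha$. Hence
\begin{align}\label{genprop}
\Delta_{\mu\nu}=\Big(\delta_{\mu\rho}-\frac{k_\mu N_\rho}{N\cdot k}\Big)\frac{P_{\rho\sigma}}{k^2}\Big(\delta_{\sigma\nu}-\frac{\bar N_\sigma k_\nu}{\bar N\cdot k}\Big)+\alpha\frac{k_\mu k_\nu}{|N\cdot k|^2}.
\end{align}
This contains the propagators of~\cite{Attems,BHS}, and it obeys (\ref{transverse}) for every $N_\mu$.

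From here until Sect.~\ref{sec:four} we assume $\Pf\theta=0$. After a rotation the only non-zero entries are $\theta_{12}=-\theta_{21}=\theta>0$, and the constraint reads $F_{12}=0$. Indices $i,j$ refer to the non-commutative plane and $a,b,c$ to the commutative directions. We put
\begin{align}
k=(\bk,p),\qquad m=|\bk|,\qquad s=p^2,\qquad k^2=m^2+s,\qquad|\tilde k|=\theta m .
\end{align}

We dress the gauge field in the manner of Dirac~\cite{Dirac}, but only within the plane. A finite gauge transformation is
\begin{align}
A^\Omega_\mu=\Omega\star A_\mu\star\Omega^\dagger+\frac ig\,\Omega\star\partial_\mu\Omega^\dagger,\qquad\Omega=\exp_\star(ig\omega).
\end{align}
The condition $\partial_iA_i^\Omega=0$ has the form $\partial_i\partial_i\omega=-\partial_iA_i+O(g)$. Inverting $\partial_i\partial_i$ in momentum space determines $\omega$ uniquely, order by order in $g$. With this solution define
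\begin{align}\label{dressed}
\cA_\mu=A_\mu^{\Omega[A]}=A_\mu-\frac{\partial_\mu\partial_i}{\partial_j\partial_j}A_i+O(g).
\end{align}
By uniqueness $\cA_\mu$ is gauge invariant. On the constraint surface it satisfies
\begin{align}\label{divcurl}
\partial_i\cA_i=0,\qquad\partial_1\cA_2-\partial_2\cA_1=ig[\cA_1\starco\cA_2].
\end{align}
The lowest non-vanishing order of $\cA_i$ would have zero divergence and zero curl in the plane, which is impossible for $\bk\neq0$. So $\cA_i=0$, and the invariant action becomes
\begin{align}\label{reduced}
S_{\rm red}=\int d^4x\Big[\tfrac14F_{ab}[\cA]\star F_{ab}[\cA]+\tfrac12\partial_i\cA_a\,\partial_i\cA_a\Big].
\end{align}
This is a two-dimensional massive Yang--Mills theory. The momentum $\bk$ plays the role of a colour index, the mass is $m$, and the structure constants are $2\sin(\bq\cdot\tilde k/2)$. Its propagator is
\begin{align}\label{proca}
\Delta_{ab}=\frac{\delta_{ab}+p_ap_b/m^2}{s+m^2}=\frac{P^T_{ab}}{k^2}+\frac{P^L_{ab}}{m^2},
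\qquad P^L_{ab}=\frac{p_ap_b}{s}=\delta_{ab}-P^T_{ab}.
\end{align}
The pole at $k^2=0$ is the scalar particle of~\cite{Slavnov}. These are the Feynman rules which survive in the special axial gauge of~\cite{axSlavnov,BGPS}. We now show that they hold for $\cA$ in every gauge.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gauge independence at all loop orders}\label{sec:all}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We use the method of Faddeev and Popov~\cite{FP}. As always, it gives an identity between the sums of all graphs of a given order. It presupposes that the regularization, and the prescription for any poles of $1/(N\cdot k)$, allow one to shift loop momenta and to cancel numerators against denominators.

Let $\mathcal O$ be a product of fields $\cA_\mu$. Integrating over $\lambda$, $B$ and the ghosts gives, up to normalization,
\begin{align}
\langle\mathcal O\rangle=\int\mathcal DA\;\delta(F_{12})\,e^{-\frac14\int F^2}\,\mathcal O\;w[A],\qquad
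w[A]=\det(N_\mu D_\mu)\,e^{-\frac1{2\alpha}\int(N\cdot A)^2},
\end{align}
where the Gaussian becomes a delta functional for $\alpha=0$. Insert
\begin{align}
1=\int\mathcal D\Omega\;\delta(\partial_iA_i^\Omega)\det\big(\partial_iD_i[A^\Omega]\big)
\end{align}
and take $A^\Omega$ as the new variable. The measure, $\delta(F_{12})$, the Yang--Mills action and $\mathcal O$ are invariant. All dependence on $\Omega$, $N_\mu$ and $\alpha$ is thus collected in
\begin{align}
\int\mathcal D\Omega\;w[A^{\Omega^{-1}}]=\int\mathcal Df\;e^{-\frac1{2\alpha}\int f^2}.
\end{align}
The equality holds because $\Omega\mapsto f=N\cdot A^\Omega$ is invertible as a power series, with Jacobian $\det(N_\mu D_\mu)$. This factor is a constant, and there remains
\begin{align}
\langle\mathcal O\rangle=\int\mathcal DA\;\delta(F_{12})\,\delta(\partial_iA_i)\det(\partial_iD_i)\,e^{-\frac14\int F^2}\,\mathcal O .
\end{align}
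By (\ref{divcurl}) the two delta functionals have the single common zero $A_i=0$. At this point the Jacobian of $A_i\mapsto(\partial_iA_i,F_{12})$ and the ghost determinant both equal the constant $\det(\partial_i\partial_i)$, and $\cA_a=A_a$. Therefore, for every $N_\mu$ and $\alpha$,
\begin{align}\label{allorders}
\langle\cA_i\,\mathcal O\rangle=0,\qquad
\langle\cA_{a_1}\cdots\cA_{a_n}\rangle=\frac{\int\mathcal D\cA_a\,e^{-S_{\rm red}}\,\cA_{a_1}\cdots\cA_{a_n}}{\int\mathcal D\cA_a\,e^{-S_{\rm red}}}.
\end{align}
Since $\tilde k$ lies in the plane, the first relation is (\ref{transverse}) for all exact Green functions. This proves (A). In particular, the problematic graphs with $\lambda$ lines of~\cite{BHS} combine with the other graphs of the same order into (\ref{allorders}), whatever the gauge. The vertex functions of $\cA$ are gauge independent even off the mass shell.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
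\section{The polarization at the one-loop level}\label{sec:loop}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We continue the number of commutative directions to $d=2-2\eps$, which preserves gauge invariance and the constraint. Write the inverse propagator of $\cA$ as $\Delta^{-1}+\Pi_TP^T+\Pi_LP^L$. Then
\begin{align}\label{Pi}
\Pi_{T,L}=\frac{g^2\mu^{2\eps}}{\pi^2}\int d^2q\;\sin^2\!\Big(\frac{\bq\cdot\tilde k}2\Big)\,\sigma_{T,L}(s,x,y),
\end{align}
where $x=(\bq-\bk/2)^2$ and $y=(\bq+\bk/2)^2$ are the squared masses in the loop. The functions $\sigma_{T,L}$ are the two projections of the sum of the tadpole and the bubble graph,
\begin{align}\label{graphs}
\sigma_{aa'}=\frac12\int_l\Big[\delta_{aa'}\tr(G_1+G_2)-(G_1+G_2)_{aa'}-V_{abc}V_{a'b'c'}G_{1,bb'}G_{2,cc'}\Big].
\end{align}
Here $\int_l=\int d^dl/(2\pi)^d$ and $p+l+r=0$. The matrices $G_1$ and $G_2$ are the propagator (\ref{proca}) with momentum and squared mass $(l,x)$ and $(r,y)$. The vertex is
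\begin{align}
V_{abc}=\delta_{ab}(p-l)_c+\delta_{bc}(l-r)_a+\delta_{ca}(r-p)_b .
\end{align}
With $T_{ab}(p)=p^2\delta_{ab}-p_ap_b$ it obeys
\begin{align}\label{ward}
p_aV_{abc}=[T(r)-T(l)]_{bc}
\end{align}
and the two cyclic analogues.

Let $e$ be a unit vector orthogonal to $p$. Put $l_e=e\cdot l$, $E_1=l^2+x$, $E_2=r^2+y$, and
\begin{align}
c_\eps=\frac{\Gamma(\eps)}{(4\pi)^{1-\eps}},\qquad M=tx+(1-t)y+t(1-t)s .
\end{align}
The integrals we need are
\begin{align}
I_x&=\int_l\frac1{E_1}=c_\eps x^{-\eps},\qquad I_y=\int_l\frac1{E_2}=c_\eps y^{-\eps},\nonumber\\
W(s)&=\int_l\frac1{E_1E_2}=\eps c_\eps\int_0^1dt\,M^{-1-\eps},\qquad
U=\int_l\frac{l_e^2}{E_1E_2}=\frac{c_\eps}2\int_0^1dt\,M^{-\eps}.
\end{align}
Under the integral $(d-1)l_e^2$ may be replaced by $l^2-(l\cdot p)^2/s$, and $2l\cdot p=E_2-E_1-s-y+x$. With $Y=(s+x+y)^2-4xy$ this gives
\begin{align}\label{PV}
YW=(s+y-x)I_x+(s+x-y)I_y-4(d-1)sU .
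\end{align}

We first contract (\ref{graphs}) with $e_ae_{a'}$. The tadpole gives $(d-1)^2(I_x+I_y)/2d$. By (\ref{ward}) the numerator of the bubble is
\begin{align}
\mathcal N={}&4s+l^2+r^2+(4d-6)l_e^2+\frac{s^2l_e^2}{xy}\nonumber\\
&+\frac{(s-r^2)^2+(2s-r^2)l_e^2}x+\frac{(s-l^2)^2+(2s-l^2)l_e^2}y .
\end{align}
Using $\int_lr^2/E_1=(s-x)I_x$, $\int_ll_e^2/E_1=-xI_x/d$ and their mirror images, we find
\begin{align}
\int_l\frac{\mathcal N}{E_1E_2}={}&\frac{(x+y)Y}{xy}W+\Big[4(d-2)+\frac{(s+x+y)^2}{xy}\Big]U\nonumber\\
&+\Big(\frac1d-\frac{s+y}x\Big)I_x+\Big(\frac1d-\frac{s+x}y\Big)I_y .
\end{align}
Eliminating $W$ with (\ref{PV}) leaves
\begin{align}\label{sigmaT}
\sigma_T={}&\frac{d-2}2(I_x+I_y-4U)+\frac{x-s}{2y}I_x+\frac{y-s}{2x}I_y\nonumber\\
&+\frac{4(d-1)s(x+y)-(s+x+y)^2}{2xy}\,U .
\end{align}

Next we contract with $p_ap_{a'}$. By (\ref{ward}), $p_aV_a=G_2^{-1}-G_1^{-1}+(x-y)$ as a matrix. The numerator and propagators of the bubble then combine into
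\begin{align}
\tr\big[(T(r)-T(l)+x-y)(G_1-G_2)\big]+(x-y)^2\tr G_1G_2 .
\end{align}
After integration the terms with $T$ cancel the tadpole. For the rest we use
\begin{align}
\int_l\tr G_1=(d-1)I_x,\qquad\int_l\tr G_1G_2=(d-1)\Big(W-\frac{sU}{xy}\Big),
\end{align}
where the second relation follows from $(l\cdot r)^2=l^2r^2-[sl^2-(l\cdot p)^2]$. Since $I_x-I_y=-(x-y)W(0)$, the result is
\begin{align}\label{sigmaL}
\sigma_L=\frac{d-1}2\,(x-y)^2\Big[\frac U{xy}-\frac{W(s)-W(0)}s\Big].
\end{align}
Equations (\ref{Pi}), (\ref{sigmaT}) and (\ref{sigmaL}) are the complete one-loop polarization, planar and non-planar, at arbitrary momentum.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Infrared behaviour of the insertions}\label{sec:IR}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Choose the unit of mass so that the momenta of interest satisfy $k^2\le1$. Let $\eps$ be complex with $0<|\eps|\le\frac18$. Constants $C$ may depend on $\theta$ and $\mu$, but not on $k$, $\bq$ or $\eps$. Write $\bq=(u,v)$ with $u$ along $\bk$, so that
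\begin{align}
y-x=2mu,\qquad z:=\frac{x+y}2=\bq^2+\frac{m^2}4,\qquad|\bq\cdot\tilde k|=\theta m|v| .
\end{align}

Consider first $|\bq|>2$, where $s/z\le\frac14$ and $|x-y|/z\le1$. The functions $\sigma_{T,L}$ are smooth there, symmetric in $x$ and $y$, and homogeneous of degree $-\eps$. Both vanish at $s=0$, $x=y$, because then $I_x=I_y=2U$. It is this cancellation that removes the quadratic singularity. The first terms of their Taylor expansions are
\begin{align}
h_L=c_\eps\beta_1\frac{m^2u^2}{|\bq|^{4+2\eps}},\qquad h_T=h_L+c_\eps\beta_0\frac{s}{|\bq|^{2+2\eps}},
\end{align}
with
\begin{align}
\beta_0=-\eps\,\frac{25-d}6,\qquad\beta_1=(d-1)\Big(1+\frac{\eps(1+\eps)}3\Big).
\end{align}
The remainders obey
\begin{align}\label{outer}
|\sigma_T-h_T|\le\frac{C\,(k^2)^2}{|\eps|\,|\bq|^3},\qquad|\sigma_L-h_L|\le\frac{C\,m^2k^2}{|\eps|\,|\bq|^3}.
\end{align}

Let $\Pi^h_{T,L}$ denote (\ref{Pi}) with $h$ in place of $\sigma$, integrated over the whole plane. The angular integrals give $1-J_0(\zeta)$ and $1-2J_1(\zeta)/\zeta$, with $\zeta=|\bq||\tilde k|$. For $0<{\rm Re}\,\eps<1$,
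\begin{align}
\int_0^\infty\frac{d\zeta}{\zeta^{1+2\eps}}\big[1-J_0(\zeta)\big]=(1+\eps)\int_0^\infty\frac{d\zeta}{\zeta^{1+2\eps}}\Big[1-\frac{2J_1(\zeta)}\zeta\Big]=\frac{4^{-\eps}\,\Gamma(1-\eps)}{2\eps\,\Gamma(1+\eps)}.
\end{align}
Therefore
\begin{align}\label{Pih}
\Pi^h_T=\frac{g^2}{16\pi^2}\,\frac{\Gamma(1-\eps)}{\eps^2}\,\big(\pi\mu^2\tilde k^2\big)^\eps\Big[2\beta_0s+\frac{\beta_1}{1+\eps}m^2\Big],
\end{align}
and $\Pi^h_L$ is the same expression without the term in $s$.

Now let $|\bq|\le2$. Then $x$, $y$ and $M$ lie between $v^2$ and a constant, so $I_x$, $I_y$ and $U$ are bounded by $C|v|^{-2|\eps|}/|\eps|$. Moreover $M^2\ge4t(1-t)xy$, which gives $xy\,|\partial_sW|\le C|v|^{-2|\eps|}$. From (\ref{sigmaT}) and (\ref{sigmaL}),
\begin{align}\label{inner}
xy\,|\sigma_T|\le\frac{C}{|\eps|\,|v|^{2|\eps|}},\qquad xy\,|\sigma_L|\le\frac{C\,m^2z}{|\eps|\,|v|^{2|\eps|}}.
\end{align}
The denominator $xy$ is controlled by the phase. Indeed $xy\ge z\min(x,y)\ge zv^2$, so
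\begin{align}
\frac{\sin^2(\bq\cdot\tilde k/2)}{xy}\le\frac{\theta^2m^2}{4z},\qquad\text{and}\qquad
\int\frac{d^2q}{z\,|v|^{2|\eps|}}\le\frac{C\,m^{-2|\eps|}}{|\eps|}.
\end{align}
In the same disc $h_{T,L}$ contribute at most $Cg^2m^2k^2/|\eps|$. Together with (\ref{outer}) this yields
\begin{align}\label{rem}
|\Pi_T-\Pi^h_T|\le Cg^2\Big[\frac{(k^2)^2}{|\eps|}+\frac{m^{2-2|\eps|}}{|\eps|^2}\Big],\qquad
|\Pi_L-\Pi^h_L|\le Cg^2\,\frac{m^2k^2}{|\eps|}.
\end{align}
These two differences are absolutely convergent integrals. By dominated convergence they are holomorphic in $\eps$, apart from at most a simple pole at $\eps=0$.

By (\ref{Pih}) and (\ref{rem}), both $\Pi_T/k^2$ and $\Pi_L/m^2$ are bounded by $Cg^2m^{-2|\eps|}/|\eps|^2$. Put $\cL=1+\ln(1/m)$ and apply Cauchy's estimate on the circle $|\eps|=1/(8\cL)$. The coefficient of $\eps^j$ in either quotient is then $O(g^2\cL^{j+2})$. In particular the finite parts obey
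\begin{align}\label{bound}
|\Pi_T|\le Cg^2\,k^2\cL^2,\qquad|\Pi_L|\le Cg^2\,m^2\cL^2 .
\end{align}
The exponent is sharp: by (\ref{Pih}) and (\ref{rem}), the finite part of $\Pi_L$ is $g^2m^2\ln^2(\mu^2\tilde k^2)/32\pi^2+O(g^2m^2\cL)$.

Each polarization is thus bounded by its own free kernel times a squared logarithm. For a line with $n$ insertions we obtain
\begin{align}\label{chain}
\Delta^{(n)}=\frac{P^T}{k^2}\Big(\frac{\Pi_T}{k^2}\Big)^n+\frac{P^L}{m^2}\Big(\frac{\Pi_L}{m^2}\Big)^n,\qquad
\tilde k^2\,\|\Delta^{(n)}\|\le\theta^2\big(Cg^2\cL^2\big)^n .
\end{align}
This is integrable for every $n$, both at $k=0$ and along the whole plane $\tilde k=0$. If the poles in $\eps$ are not subtracted, the same conclusion holds for each Laurent coefficient, with a different power of $\cL$.

It remains to treat one-loop graphs with $n\ge3$ legs. Let such a graph have $\nu\ge2$ propagators, with momenta $(\bq_j,l+p_j')$. Fix the external $p$'s so that no proper partial sum vanishes, which makes the $p'_j$ distinct. Constants may now depend on these momenta. Let the external $\bk$'s be bounded, and let $\kappa\le1$ be a positive lower bound on the moduli of their proper partial sums.

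For bounded $\bq$, the sines at each vertex are $O(|\bq_j||\bq_{j+1}|)$. Their product cancels all factors $1/\bq_j^2$ in the propagators. The $l$ integral is a sum of terms $\Gamma(\rho+\eps)M^{-\rho-\eps}$ with integers $\rho\le\nu-1$ and bounded coefficients, integrated over Feynman parameters $t_j$. Here
\begin{align}
M=\sum_jt_j\bq_j^2+\sum_{j<j'}t_jt_{j'}(p'_j-p'_{j'})^2\ge\frac1C\Big(\min_j\bq_j^2+\tau\Big),\qquad\tau=1-\max_jt_j .
\end{align}
The measure is at most $C\tau^{\nu-2}d\tau$. The result is $O(|\eps|^{-1}\max_j|\bq_j|^{-1/4})$, which is integrable in $\bq$.

For large $\bq$ the $l$ integral has mass dimension $d-n$. If $n=3$ it is odd in the external $p$'s, which removes the leading power. So for all $n\ge3$ it equals $|\bq|^{-2-2\eps}$ times a $\bq$-independent tensor of size $O(1/|\eps|)$, plus an integrable remainder. The sines are a finite sum of phases $e^{i\bq\cdot\tilde K}$, where $K$ is zero or a proper partial sum. Since $|J_0(\zeta)|\le\min(1,\zeta^{-1/2})$, each phase contributes
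\begin{align}
2\pi\int_R^\infty\frac{d|\bq|}{|\bq|^{1+2\eps}}\,J_0\big(|\bq||\tilde K|\big)=O\Big(\frac{\kappa^{-2|\eps|}}{|\eps|}\Big),
\end{align}
where $R$ is a fixed large radius and the case $K=0$ is defined by analytic continuation. Cauchy's estimate shows that the finite part of the graph is $O(1+\ln^2\kappa)$. This completes the proof of (B).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ultraviolet poles}\label{sec:UV}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
At $\eps=0$ the integrals $I_x$, $I_y$ and $2U$ have the pole $1/4\pi\eps$, while $W$ is finite. At fixed $\bq$, therefore,
\begin{align}\label{residue}
\sigma_T=\frac1{4\pi\eps}\,\frac{(x-y)^2-s^2}{4xy}+O(1),\qquad\sigma_L=\frac1{4\pi\eps}\,\frac{(x-y)^2}{4xy}+O(1).
\end{align}
These poles come from large momenta in the commutative directions, which the phases do not damp. They are present in the non-planar graphs as well.

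The residue of $\Pi-\Pi^h$ is the integral of the residue of $\sigma-h$. The phase depends only on $v$, and
\begin{align}
\int du\,\frac{(x-y)^2}{4xy}=\int du\,\frac{m^2u^2}{|\bq|^4}=\frac{\pi m^2}{2|v|},\qquad
\int\frac{du}{xy}=\frac{2\pi}{|v|(m^2+4v^2)}.
\end{align}
So only the term in $s^2$ survives. Adding the poles of (\ref{Pih}), we obtain
\begin{subequations}\label{poles}
\begin{align}
\Pi_L^{\rm div}&=\frac{g^2m^2}{16\pi^2}\Big[\frac1{\eps^2}+\frac1\eps\Big(\ln\big(\pi e^\gamma\mu^2\tilde k^2\big)-\frac83\Big)\Big],\\
\Pi_T^{\rm div}&=\Pi_L^{\rm div}-\frac{g^2}{16\pi^2\eps}\Big[\frac{23}3s+\frac{2s^2}{m^2}H\Big(\frac{\theta m^2}2\Big)\Big],
\end{align}
\end{subequations}
where $\gamma$ is Euler's constant and
\begin{align}
H(\zeta)=\int_0^\infty dw\,\frac{1-\cos\zeta w}{w(1+w^2)},\qquad H(0)=0 .
\end{align}

To exclude an off-shell artefact we continue to $s=-m^2$. There $M=(\bq+(\frac12-t)\bk)^2$, so $M\ge v^2$ holds for all $s\ge-m^2$. The estimates (\ref{outer}) and (\ref{inner}) for $\sigma_T$ remain valid, with $k^2$ replaced by $|s|+m^2$. Thus the continuation creates no new pole in $\eps$. The mass shell of the scalar particle is shifted to $k^2+\Sigma=0$, with
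\begin{align}\label{onshell}
\Sigma=\frac{g^2m^2}{16\pi^2}\Big\{\frac1{\eps^2}+\frac1\eps\Big[\ln\big(\pi e^\gamma\mu^2\theta^2m^2\big)+5-2H\Big(\frac{\theta m^2}2\Big)\Big]\Big\}+O(\eps^0).
\end{align}
By (\ref{allorders}) this is the same in every gauge.

A counterterm which is a star polynomial in the fields and their derivatives has a bilinear part polynomial in $k$. Its contraction with $P^T$ changes $\Sigma$ by a rational function of the momentum. A field redefinition does not change $\Sigma$ at all. But the residue in (\ref{onshell}) behaves as $m^2\ln m^2$ for $m\to0$, so it is not rational. No local counterterm makes the one-loop dispersion relation finite, which proves (C).

There is a geometric check of (\ref{residue}), which was not used above. Like any massive Yang--Mills theory in two dimensions~\cite{Bardeen}, (\ref{reduced}) can be written as a gauged sigma model. Its target is the gauge group of the plane, with the invariant metric $-\partial_i\partial_i$. The one-loop pole of a sigma model shifts the metric by $-{\rm Ric}/4\pi\eps$~\cite{Friedan}. The curvature formulas for invariant metrics~\cite{Milnor} give the Ricci tensor as the sum over modes of the squared structure constants times $[m^4-(x-y)^2]/4xy$. This agrees with $\sigma_T$ at $s=-m^2$. The Ricci curvature of such metrics has recently been studied in fluid mechanics~\cite{Ishida}.

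%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A deformation matrix of full rank}\label{sec:four}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Now let $\Pf\theta\ne0$, so that $|\tilde k|$ and $|k|$ are comparable. We take the interpolating gauge $N_\mu=\partial_\mu-\xi\,(n\cdot\partial)\,n_\mu/n^2$ of~\cite{BHS}, with any $\xi<1$ and any $\alpha$. It includes the covariant gauges. Here $\Delta$ and $\Pi$ are matrices in the fields $A_\mu$ and $\lambda$. Each one-loop self-energy has the form
\begin{align}
\Pi(k)=g^2\int\frac{d^4q}{(2\pi)^4}\,\big(1-\cos q\cdot\tilde k\big)\,f(q,k).
\end{align}
The function $f$ is rational, locally integrable, and homogeneous of degree $D-4$, where $D=2,1,0$ for $AA$, $A\lambda$ and $\lambda\lambda$.

Let $f_j$ be the term of order $k^j$ in its expansion at large $q$. Subtract from $f$ the terms with $j<D$, and subtract $f_D$ in the region $|q|>|k|$. What remains is absolutely integrable and contributes $O(|k|^D)$ by scaling. The term $f_{D-1}$ is odd in $q$ and drops out. With a cutoff $\Lambda$, the term $f_D$ gives
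\begin{align}\label{logterm}
\frac{g^2}{(2\pi)^4}\,\ln\big(\Lambda|\tilde k|\big)\int_{S^3}f_D+O(|k|^D),
\end{align}
and renormalization replaces $\Lambda$ by $\mu$.

The only other term is $f_0$ for $AA$. By Eq.~(3.25) of~\cite{BHS} it is independent of $\alpha$ and $\xi$, and in Euclidean form it reads $f_{0,\mu\nu}=\partial_\mu\partial_\nu\ln(q^2\tilde q^2)$. Its planar part is a mass term, which is absent in a gauge invariant scheme. For the non-planar part we use that the Fourier transform of $\ln q^2$ is $-1/\pi^2|x|^4$, and take $\tilde q$ as the variable in the second logarithm. The result is
\begin{align}
\Pi^{AA}_{\mu\nu}&=-X\,\tilde k_\mu\tilde k_\nu+O(k^2\ln|k|),\qquad\Pi^{A\lambda}=O(|k|\ln|k|),\nonumber\\
X&=\frac{g^2}{\pi^2}\Big[\frac1{(\tilde k^2)^2}+\frac1{(\Pf\theta)^2(k^2)^2}\Big].
\end{align}

For $\lambda\lambda$ there is one graph, with $f_0=\theta_{\mu\nu}\theta_{\rho\sigma}\Delta_{\mu\rho}(q)\Delta_{\nu\sigma}(-q)$. Every gauge dependent term of (\ref{genprop}) contains a factor $q$, which $\theta$ turns into $\tilde q$. All these terms vanish by (\ref{transverse}), so $\Delta$ may be replaced by $P/q^2$. Let $e_1,e_2$ be an orthonormal basis of the range of $P$. Evaluating the Pfaffian in the basis $q/|q|$, $\tilde q/|\tilde q|$, $e_1$, $e_2$ gives $|\Pf\theta|=|e_1\cdot\theta e_2|\,|\tilde q|/|q|$. Hence $f_0=2(\Pf\theta)^2/q^2\tilde q^2$, and (\ref{logterm}) becomes
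\begin{align}\label{lala}
\Pi^{\lambda\lambda}=\frac{g^2}{8\pi^2}\,(\Pf\theta)^2\Big\langle\frac{q^2}{\tilde q^2}\Big\rangle_{S^3}\ln\big(\mu^2\tilde k^2\big)+O(1).
\end{align}
The average over directions is positive. Slavnov~\cite{Slavnov} saw that chains alternating $\Pi^{AA}$ and $\Pi^{\lambda\lambda}$ are dangerous, and found that this leading term cancels for space-like $\theta$. Equation (\ref{lala}) shows that it cancels only for $\Pf\theta=0$.

As a basis of fields take $\lambda$, the combination $\chi=-\tilde\partial_\mu A_\mu$ which multiplies $i\lambda$ in (\ref{action}), and the three components of $|k|A_\mu$ orthogonal to $\tilde k$. In this basis all entries of $\Delta$ are bounded. All entries of $\Pi$ are $O(\ln|k|)$, except for the term $-X$ in the $\chi\chi$ entry. The field equation of $\lambda$ shows that the only non-zero propagator of $\chi$ is $\Delta_{\chi\lambda}=-i$.

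It follows that in $\Delta^{(2n+1)}_{\chi\chi}$ a factor $X$ can stand neither at an end nor next to another $X$. At most $n$ such factors occur, and exactly one arrangement has $n$ of them. Thus $\Delta^{(1)}_{\chi\chi}=-\Pi^{\lambda\lambda}$, and for $n\ge1$
\begin{align}\label{failure}
\tilde k_\mu\Delta^{(2n+1)}_{\mu\nu}\tilde k_\nu=-X^n\big(\Pi^{\lambda\lambda}\big)^{n+1}+O\big(|k|^{4-4n}\,\big|\ln|k|\big|^{n+2}\big).
\end{align}
So (\ref{transverse}) is already violated by one insertion. With three insertions (\ref{failure}) grows as $\ln^2|k|/|k|^4$, which is not integrable. Longer chains exceed any fixed power of $1/|k|$, so no behaviour of the vertices at the ends can compensate. The leading term does not depend on $\alpha$ or $\xi$. This proves (D).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pre-conclusion and outlook}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The free relation (\ref{transverse}) holds for every $\theta$, but it survives the interaction only in rank two. In that case the constraint makes the connection flat in the plane, and a flat connection can be removed by a gauge transformation. This explains the gauge independence. The same removal produces the term $p_ap_b/m^2$ in (\ref{proca}) and with it the poles (\ref{poles}).

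These poles can be subtracted in a gauge invariant way, since any functional of $\cA$ is invariant. The on-shell pole alone is cancelled by a term
\begin{align}
\frac12\int d^4x\;F_{ia}\star\varphi(-D_jD_j)\,F_{ia},\qquad m^2\varphi(m^2)=-\Sigma^{\rm div}.
\end{align}
On the constraint surface this changes the mass term of (\ref{reduced}) and adds no vertex. Whether the model with an arbitrary form factor $\varphi$ is closed under renormalization is an open question.

Only (\ref{allorders}) is a statement about all graphs. The IR bounds cover one-loop subgraphs, inserted any number of times. We have not bounded irreducible subgraphs with two or more loops. The induction proposed for them in~\cite{Slavnov} assumes local subtractions, and by (\ref{onshell}) it would have to be redone. A light-like $\theta$ has no Euclidean counterpart and is not covered here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
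\section{Summary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The transversality found in~\cite{Attems} for two free propagators holds, when $\Pf\theta=0$, for all Green functions of a gauge invariant field in every linear gauge and at every loop order. Chains of complete one-loop insertions are then IR integrable at every length. When $\Pf\theta\neq0$ they are not. Contrary to the expectation in~\cite{Slavnov}, the rank two model has a non-local UV divergence on the mass shell, given by (\ref{onshell}), and no choice of gauge removes it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
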